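# Deformed Minkowski spaces from Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the de Azcárraga–Rodenas classification of deformed Lorentz groups and Minkowski algebras, including the commutation relations, the central length and the metric. The proof rests on one observation. The inverse of the mixed $R$-matrix satisfies the same reality condition as the matrix itself, and by Cramer's rule it is, up to a scalar, linear in that matrix. This makes the main step of the classification a linear problem. It also reduces the centrality of the length to the identity $(K\tilde K)K=K(\tilde KK)$.

## 1. Previous work and what is new

Woronowicz and Zakrzewski [WZ] classified the quantum Lorentz groups; see [PW, §2] for a summary. De Azcárraga and Rodenas [AR] recovered this list in $R$-matrix form, for the standard deformation with $q^4\ne1$ and for the Jordanian deformation. They then found the associated Minkowski algebras, lengths and metrics. Theirs is the shortest derivation I know. It has two substantial steps.

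* The classification imports from [WZ] the structure of the blocks $A,B,C,D$ of the mixed $R$-matrix. In the standard case, $B^2=C^2=0$ and one of $B,C$ vanishes. In the Jordanian case, $C=0$.
* Centrality is derived from a cubic exchange identity on $(\mathbb C^2)^{\otimes3}$, which is projected and then simplified using four quantum determinants.

**What is new is the proof.** Both steps are replaced by consequences of one short lemma, Lemma 2. It shows that the unknown matrix commutes with a fixed explicit matrix, and that the adjugate of the coordinate matrix is Hermitian up to sign. We need no result from [WZ] or [AR], no representation theory and no cubic exchange identity. The seven tables of relations in [AR] are read off from products of $2\times2$ matrices.

Several ingredients are known. Lemma 1 is standard [FRT, DL]. The adjugate $\tilde K$, the use of spectral projectors and the covariance computation come from [AKR, AR]. For the single case $X=R_q$, the fact that $K\tilde K$ is a multiple of the identity is in [AKR, §2].

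The proof also produces a family with $|q|=1$ (case II below), which is missing from the list in [AR]. This family is not new: it appears in [Z, §5].

As in [AR], we list matrices rather than isomorphism classes, and we do not list the additional solutions at $q=\pm1$. Theorem 2 does cover those solutions. My account of the proof in [WZ] relies on [AR] and [PW].

## 2. Setting and results

We treat two cases together:

* the *standard* case, with $h=0$, $q\in\mathbb C^\times$ and $q^2\neq-1$;
* the *Jordanian* case, with $q=1$ and $h\in\mathbb R^\times$. A complex $h$ can be made real by a diagonal change of basis, as in [AR].

Put $[2]=q+q^{-1}\ne0$, $\lambda=q-q^{-1}$, and
$$
E=\begin{pmatrix}h&1\\-q&0\end{pmatrix},\quad
F=E^{-1}=\begin{pmatrix}0&-q^{-1}\\1&h\end{pmatrix},\quad
\mathcal D=-EF^{\mathsf T}=\begin{pmatrix}q^{-1}&-2h\\0&q\end{pmatrix}.
$$
Write $\operatorname{vec}Z=(Z_{11},Z_{12},Z_{21},Z_{22})^{\mathsf T}$, $Z_1=Z\otimes1$ and $Z_2=1\otimes Z$. Let $P$ be the flip of $\mathbb C^2\otimes\mathbb C^2$.

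Set $e=\operatorname{vec}E$ and $f=(\operatorname{vec}F)^{\mathsf T}$. Since $fe=-[2]$, the matrix $\Pi_-=-ef/[2]$ is an idempotent of rank one. Put $\Pi_+=1-\Pi_-$. The matrices $R_q$ and $R_h$ of [AR] are both given by
$$
\hat R:=PR=q+ef=q\Pi_+-q^{-1}\Pi_- .
$$

For $M=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ with entries in any algebra, define
$$
S(M)=EM^{\mathsf T}F=\begin{pmatrix}d+hc&-q^{-1}b+h(d-a)+h^2c\\-qc&a-hc\end{pmatrix}.
$$

**Lemma 1 (Cramer's rule).** *We have $RM_1M_2=M_2M_1R$ if and only if, for some element $\Delta$ (the quantum determinant),*
$$
M\,S(M)=S(M)\,M=\Delta\cdot1. \tag{1}
$$

*Proof.* The first equation says that $M_1M_2$ commutes with $\hat R$, that is, with $ef$. Equivalently, $M_1M_2e=\Delta e$ and $fM_1M_2=\Delta f$ for some $\Delta$. In matrix form these are $MEM^{\mathsf T}=\Delta E$ and $M^{\mathsf T}FM=\Delta F$. ∎

### Lorentz groups

We regard a complex $4\times4$ matrix $X$ as a $2\times2$ matrix $\begin{pmatrix}A&B\\C&D\end{pmatrix}$ of $2\times2$ blocks. Call $X$ **admissible** if
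$$
X^\dagger=PXP,\qquad R_{12}X_{13}X_{23}=X_{23}X_{13}R_{12}, \tag{2}
$$
and its quantum determinant $\Delta$ is a nonzero scalar. The first condition, *reality*, says that $\hat X=PX$ is Hermitian. The second says that the blocks satisfy (1). Put
$$
\omega=\Delta/\bar\Delta .
$$

The deformed Lorentz group $\mathcal L_X$ is the $*$-algebra generated by the entries of $M$, subject to (1) with determinant $1$ and to
$$
M_2^\dagger XM_1=M_1XM_2^\dagger. \tag{3}
$$

Our $X$ is the matrix $R^{(3)}$ of [AR]. The condition on $\Delta$ is used there in the forms $AD\sim I_2$ and $AD=I_2$. It cannot be omitted, since $\operatorname{diag}(1,1,1,2)$ satisfies (2) in the standard case.

**Theorem 1.** *The following matrices are admissible. In the standard case,*
$$
X=\begin{pmatrix}1&0&0&0\\0&t&r&0\\0&s&\bar t&0\\0&0&0&\bar t/t\end{pmatrix},\qquad
\begin{gathered}t\in\mathbb R^\times\cup i\mathbb R^\times,\quad r,s\in\mathbb R,\\ rs=r(t-q)=s(qt-1)=0,\end{gathered} \tag{S}
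$$
*with $\Delta=\bar t$. In the Jordanian case,*
$$
X=\begin{pmatrix}1&0&-p&0\\-p&1&r&p\\0&0&1&0\\0&0&p&1\end{pmatrix},\qquad p\in\{0,h\},\quad r\in\mathbb R, \tag{J}
$$
*with $\Delta=1$. In the standard case with $q^2\ne1$, and in the Jordanian case, every admissible matrix is a real multiple of one of these.*

### Minkowski algebras

Let $\mathcal F$ be the free algebra on the entries of $K=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}$, with the involution $K^\dagger=K$. The candidate Minkowski algebras of [AR] are the quotients of $\mathcal F$ by a reflection equation
$$
RK_1X^\dagger K_2=\kappa\,K_2XK_1R',\qquad \kappa\in\mathbb C,\quad R'=R^\dagger\ \text{ or }\ (PR^{-1}P)^\dagger. \tag{4}
$$
Define
$$
W=K_1\hat XK_1=W^\dagger,\qquad W_{\sigma\tau}=\Pi_\sigma W\Pi_\tau^\dagger\quad(\sigma,\tau=\pm),\qquad \ell=-fWf^\dagger=\ell^*.
$$
The element $\ell$ is the **length**. We also write $L=\ell/[2]$.

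Call (4) **nondegenerate** if $W_{++}\neq0$ and $\ell\ne0$ in the quotient. The first requirement is the "non-Grassmann" condition of [AR].

Finally, define the **adjugate** $\tilde K$, which is linear in $K$, by
$$
\operatorname{vec}\tilde K=G\operatorname{vec}K,\qquad G=(1\otimes F^{\mathsf T})\,\hat X\,(1\otimes F^\dagger).
$$

**Theorem 2.** *Let $X$ be any admissible matrix, with $q=\pm1$ allowed. Let $\mathcal M_X$ be the quotient of $\mathcal F$ by the relations $W_{+-}=W_{-+}=0$.*

*(a) Equation (4) is nondegenerate exactly when*

* *$q^2\in\mathbb R$, $R'=R^\dagger$ and $\kappa=q/\bar q=\pm1$; or*
* *$|q|=1$, $R'=(PR^{-1}P)^\dagger$ and $\kappa=1$.*

*It then defines $\mathcal M_X$, a $*$-algebra with six independent quadratic relations. Every other choice with $W_{++}\ne0$ defines $\mathcal M_X/(\ell)$.*

*(b) Put $\theta=\omega\,[2]/\overline{[2]}$. The relations of $\mathcal M_X$ are equivalent to*
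$$
K\tilde K=L\cdot1,\qquad \tilde KK=\theta L\cdot 1. \tag{5}
$$
*Moreover $\ell K=\theta K\ell$, so the length is central when $\theta=1$.*

*(c) The coaction $K\mapsto MKM^\dagger$ of $\mathcal L_X$ preserves the relations, fixes $\ell$, and sends $\tilde K$ to $(M^\dagger)^{-1}\tilde KM^{-1}$.*

*(d) We have*
$$
\ell=\operatorname{tr}(\mathcal DK\tilde K)=\sum g_{ij,kl}K_{ij}K_{kl},\qquad g_{ij,kl}=\sum_m\mathcal D_{mi}G_{jm,kl}.
$$
*The metric $g$ is invertible and invariant.*

**Theorem 3.** *For $X$ as in (S) or (J), there is a nondegenerate Minkowski algebra with central length exactly in the following cases. In each case the six displayed relations define it.*

**I.** *Type (S), with $q,t$ both real ($\omega=1$) or both imaginary ($\omega=-1$). Put $\alpha'=\omega tq^{-1}\alpha-r\delta$ and $\delta'=\omega(qt\delta-s\alpha)$. The relations are*
$$
\begin{gathered}
\alpha\beta=\beta\alpha',\quad \gamma\alpha=\alpha'\gamma,\quad \beta\delta=\delta'\beta,\quad \delta\gamma=\gamma\delta',\\
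[\alpha,\delta]=0,\qquad [\beta,\gamma]=\omega t\lambda\,\alpha\delta-\omega s\alpha^2+r\delta^2,
\end{gathered}
$$
*and $qL=\alpha\delta'-\beta\gamma=\alpha'\delta-\gamma\beta$.*

**II.** *Type (S), with $|q|=1$, $t$ real and $r=s=0$. The relations are*
$$
\begin{gathered}
\alpha\beta=qt\,\beta\alpha,\quad t\,\alpha\gamma=q\,\gamma\alpha,\quad \beta\delta=qt\,\delta\beta,\quad t\,\gamma\delta=q\,\delta\gamma,\\
[\beta,\gamma]=0,\qquad t[\alpha,\delta]=\lambda\beta\gamma,
\end{gathered}
$$
*and $L=t\alpha\delta-q\beta\gamma$.*

**III.** *Type (J). Put $\mu=h+p$, $\nu=h-p$ and $k=h^2-r$. The relations are*
$$
\begin{aligned}
{}[\alpha,\beta]&=\mu\alpha\delta-\nu\beta(\beta+\gamma)+k\beta\delta, & [\beta,\delta]&=\mu\delta^2,\\
[\gamma,\alpha]&=\mu\delta\alpha-\nu(\beta+\gamma)\gamma+k\delta\gamma, & [\gamma,\delta]&=-\mu\delta^2,\\
[\beta,\gamma]&=\nu\delta(\beta+\gamma)+(\mu^2-k)\delta^2, & [\alpha,\delta]&=\mu(\delta\gamma-\beta\delta),
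\end{aligned}
$$
*and $L=\alpha\delta-\beta\gamma+\mu\beta\delta$.*

## 3. The key lemma

Let $J(Z)=PZ^\dagger P$, so that $J(\xi\otimes\eta)=\eta^\dagger\otimes\xi^\dagger$. The map $J$ is antilinear and reverses products, and reality says $JX=X$. Write $S_1=S\otimes\mathrm{id}$.

**Lemma 2.** *Let $X$ be admissible. Then*

*(i) $S_1X=\omega\,J(S_1X)$;*

*(ii) $\omega=\pm1$, and $X$ commutes with $\Omega=\mathcal D\otimes\mathcal D^\dagger$.*

*Proof.* By Cramer's rule, $S_1X=\Delta X^{-1}$. Since $J$ fixes $X$, it fixes $X^{-1}$. This gives (i).

Put $\bar S(\eta)=S(\eta^\dagger)^\dagger$ and $\bar S_2=\mathrm{id}\otimes\bar S$. Then $JS_1=\bar S_2J$, so (i) reads $S_1X=\omega\bar S_2X$. The linear maps $S_1$ and $\bar S_2$ commute, so $S_1^2X=\omega^2\bar S_2^2X$.

From the definitions, $S^2(\xi)=\mathcal D\xi\mathcal D^{-1}$ and $\bar S^2(\eta)=(\mathcal D^\dagger)^{-1}\eta\mathcal D^\dagger$. Hence $X^{-1}\Omega X=\omega^2\Omega$. Since $\operatorname{tr}\Omega=|[2]|^2\neq0$, taking traces gives $\omega^2=1$. ∎

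## 4. Proof of Theorem 1

For a numerical matrix and a scalar $\Delta\neq0$, the equation $X\cdot S_1X=\Delta$ already implies both halves of (1). We use this for the converse in each case.

**Standard case.** Let $q^2\ne1$. Here
$$
\Omega=\operatorname{diag}(|q|^{-2},\ \bar q/q,\ q/\bar q,\ |q|^2).
$$
The ratio of an inner diagonal entry to an outer one is $q^{\pm2}$ or $\bar q^{\pm2}$, which is not $1$. By Lemma 2, $X$ does not mix the indices $\{1,4\}$ with $\{2,3\}$. Since $PX$ is Hermitian,
$$
A=\begin{pmatrix}x&0\\0&t\end{pmatrix},\quad
B=\begin{pmatrix}0&z\\r&0\end{pmatrix},\quad
C=\begin{pmatrix}0&s\\\bar z&0\end{pmatrix},\quad
D=\begin{pmatrix}\bar t&0\\0&y\end{pmatrix},
$$
with $x,y,r,s$ real.

By (1), $AD-qBC=DA-q^{-1}BC$. As $A$ and $D$ commute and $\lambda\ne0$, we get $0=BC=\operatorname{diag}(|z|^2,rs)$. So $z=rs=0$.

The equation $X\cdot S_1X=\Delta$ now consists of $AD=\Delta$, $AB=qBA$ and $CD=qDC$. The first gives $x\neq0$, and we rescale to $x=1$. The three equations become
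$$
\bar t=ty=\Delta,\qquad r(t-q)=0,\qquad s(qt-1)=0 .
$$
The number $y=\bar t/t$ is real exactly when $t$ is real or imaginary. This is (S). Conversely, the matrices (S) satisfy reality and these equations, also when $q=\pm1$.

**Jordanian case.** Here $\mathcal D=1-2hN$ with $N=\begin{pmatrix}0&1\\0&0\end{pmatrix}$. By Lemma 2, $X$ commutes with $(\Omega-1)^2=8h^2\,N\otimes N^{\mathsf T}$. This is a nonzero multiple of the matrix unit in position $(2,3)$. So the second column and third row of $X$ vanish off the diagonal. Since $PX$ is Hermitian,
$$
A=\begin{pmatrix}x&0\\m&t\end{pmatrix},\quad
B=\begin{pmatrix}\bar m&z\\r&\bar n\end{pmatrix},\quad
C=\begin{pmatrix}0&0\\\bar z&0\end{pmatrix},\quad
D=\begin{pmatrix}\bar t&0\\n&y\end{pmatrix},
$$
with $x,y,r$ real.

By (1), $AD-BC+hAC=AD-CB-hCD$. The upper left entry gives $|z|^2=0$. Thus $C=0$, and $X\cdot S_1X=\Delta$ consists of
$$
AD=\Delta,\qquad [A,B]=h(\Delta-A^2).
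$$
A commutator of lower triangular matrices has zero diagonal, so $\Delta=x^2$. Rescale to $x=1$. Then $AD=1$ means $t=y=1$ and $n=-m$. The second equation becomes $2|m|^2=-2hm$, that is, $m\in\{0,-h\}$. This is (J), with $p=-m$. Conversely, the matrices (J) satisfy reality and these equations. ∎

## 5. Proof of Theorem 2

**(a)** We have $W_{ij,kl}=\sum_{m,n}X_{jm,nl}K_{im}K_{nk}$. For fixed $i,k$, the coefficient matrix is the transpose of $X$ in the first tensor factor. It is invertible because $S_1X=\Delta X^{-1}$ is. So the sixteen entries of $W$ are linearly independent in $\mathcal F$.

In a basis diagonalizing $\Pi_-$, the $W_{\sigma\tau}$ are therefore blocks of sizes $3\times3$, $3\times1$, $1\times3$ and $1\times1$, with all entries independent. The last block is a nonzero multiple of $\ell$.

Multiplying (4) by $P$ on both sides gives $\hat RW=\kappa W(\hat R^\dagger)^{\pm1}$. The upper sign corresponds to $R'=R^\dagger$. The $++$ block of this equation is $(q-\kappa\bar q^{\pm1})W_{++}=0$, so $W_{++}$ survives exactly when $\kappa=q/\bar q^{\pm1}$.

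With this $\kappa$, and with $\chi=-q^{-2}\ne1$, the other three blocks are
$$
(1-\bar\chi^{\pm1})W_{+-}=0,\qquad(\chi-1)W_{-+}=0,\qquad(\chi-\bar\chi^{\pm1})W_{--}=0 .
$$
The first two are the six relations of $\mathcal M_X$. They are stable under $*$ because $W_{-+}=W_{+-}^\dagger$. The third imposes $\ell=0$ unless $\chi=\bar\chi^{\pm1}$. That condition means $q^2\in\mathbb R$ for the upper sign and $|q|=1$ for the lower sign.

**(b)** Write $X=\sum\xi\otimes\eta$. Then $\hat X\operatorname{vec}Z=\operatorname{vec}\sum\eta Z^{\mathsf T}\xi^{\mathsf T}$. Also $K_1\operatorname{vec}Z=\operatorname{vec}(KZ)$ and $f^\dagger=\operatorname{vec}\bar F$. Hence, in $\mathcal F$,
$$
\tilde K=\sum\eta F^\dagger K^{\mathsf T}\xi^{\mathsf T}F,\qquad Wf^\dagger=\operatorname{vec}(K\tilde KE). \tag{6}
$$

The first formula says $\tilde K=\sum\eta\,H\,S(\xi)$, where $H=F^\dagger K^{\mathsf T}F$ is Hermitian. Lemma 2(i) says
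$$
\sum S(\xi)\otimes\eta=\omega\sum\eta^\dagger\otimes S(\xi)^\dagger .
$$
Applying the linear map $u\otimes v\mapsto vHu$ to it gives
$$
\tilde K=\omega\tilde K^\dagger. \tag{7}
$$

The relation $W_{+-}=0$ is equivalent to $\Pi_+Wf^\dagger=0$. By (6),
$$
\Pi_+Wf^\dagger=Wf^\dagger-Le=\operatorname{vec}\big((K\tilde K-L)E\big),
$$
so this relation says $K\tilde K=L$. Its adjoint $W_{-+}=0$ says $\tilde K^\dagger K=\ell/\overline{[2]}$. By (7), this is $\tilde KK=\theta L$. Thus (5) holds, and
$$
LK=(K\tilde K)K=K(\tilde KK)=\theta KL .
$$

**(c)** Let $\phi:\mathcal F\to\mathcal L_X\otimes\mathcal F$ be the $*$-homomorphism with $\phi(K)=MKM^\dagger$, and put $U=M_1M_2$. Relation (3) reads $M_1^\dagger\hat XM_1=M_2\hat XM_2^\dagger$. So
$$
\phi(W)=M_1K_1\,M_2\hat XM_2^\dagger\,K_1M_1^\dagger=UWU^\dagger .
$$
By the proof of Lemma 1, $U$ commutes with $\Pi_\pm$ and $fU=f$. Hence $\phi(W_{\sigma\tau})=UW_{\sigma\tau}U^\dagger$ and $\phi(\ell)=\ell$.

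We also get $\phi(W)f^\dagger=UWf^\dagger$. By (6) and $EM^{\mathsf T}=M^{-1}E$, this reads
$$
MKM^\dagger\phi(\tilde K)E=MK\tilde KM^{-1}E .
$$
We can cancel $M$ and $E$, which are invertible. We can cancel $K$ because its entries are free generators. This leaves $M^\dagger\phi(\tilde K)=\tilde KM^{-1}$.

**(d)** By (6), in $\mathcal F$,
$$
\ell=-\operatorname{tr}(F^{\mathsf T}K\tilde KE)=\operatorname{tr}(\mathcal DK\tilde K).
$$
Expanding the trace gives the formula for $g$, which is invertible because $\mathcal D$ and $G$ are. The identity $\phi(\ell)=\ell$ holds before any relations are imposed on $K$, so the coefficient tensor $g$ itself is invariant. ∎

## 6. Proof of Theorem 3

In (5) we may treat $L$ as an unspecified element, since (d) and $\operatorname{tr}\mathcal D=[2]$ force it to equal $\ell/[2]$. For $\theta=1$, then, the relations say that $K\tilde K$ and $\tilde KK$ are diagonal and that their four diagonal entries agree.

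The definition of $\tilde K$ amounts to
$$
\tilde K=\begin{pmatrix}w_3&hw_3-w_1/q\\w_4&hw_4-w_2/q\end{pmatrix},\qquad
w=X\,(\beta,\ h\beta-\alpha/\bar q,\ \delta,\ h\delta-\gamma/\bar q)^{\mathsf T}. \tag{8}
$$

**Type (S).** By Theorem 2(a), $q$ must be real, imaginary or of modulus one. We have $\omega=\bar t/t$. For imaginary $q$ we have $\theta=-\omega$, and otherwise $\theta=\omega$.

If $r$ or $s$ is nonzero, then $t=q^{\pm1}$ and we are in case I. It follows that $\theta=1$ exactly in cases I and II. In all remaining cases, $\theta=-1$ and $r=s=0$.

Formula (8) gives
$$
q\tilde K=\begin{pmatrix}\delta'&-\beta\\-\zeta\gamma&\alpha'\end{pmatrix},\qquad
\zeta=\frac{\omega q}{\bar q},\quad \alpha'=\frac{t}{\bar q}\,\alpha-r\delta,\quad \delta'=q\bar t\,\delta-\frac q{\bar q}\,s\alpha .
$$
Therefore
$$
qK\tilde K=\begin{pmatrix}\alpha\delta'-\zeta\beta\gamma&\beta\alpha'-\alpha\beta\\\gamma\delta'-\zeta\delta\gamma&\delta\alpha'-\gamma\beta\end{pmatrix},\qquad
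q\tilde KK=\begin{pmatrix}\delta'\alpha-\beta\gamma&\delta'\beta-\beta\delta\\\alpha'\gamma-\zeta\gamma\alpha&\alpha'\delta-\zeta\gamma\beta\end{pmatrix}.
$$
In case I, $\zeta=1$ and $\alpha',\delta'$ are as in the theorem. In case II, $\zeta=q^2$, $\alpha'=qt\alpha$ and $\delta'=qt\delta$. In both cases, the off-diagonal entries give the first four relations. Equality of the diagonal entries gives the last two relations and the value of $L$.

Now let $\theta=-1$, and let $u,v$ be invertible anticommuting matrices, for example two Pauli matrices.

* If $q^2$ is real, then $\zeta=-1$, and $K=\begin{pmatrix}0&u\\v&0\end{pmatrix}$ satisfies (5) with $L=uv/q$.
* If $|q|=1$, then $\bar t=-t$, and $K=\begin{pmatrix}u&0\\0&v\end{pmatrix}$ satisfies (5) with $L=-tuv$.

Since $uv$ does not commute with $u$, the length is not central in $\mathcal M_X$.

**Type (J).** Here $q=1$ and $\theta=1$, so Theorem 2 gives a nondegenerate algebra with central length. Formula (8) gives
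$$
\tilde K=\begin{pmatrix}\delta&\mu\delta-\beta\\\mu\delta-\gamma&\alpha-\nu(\beta+\gamma)+k\delta\end{pmatrix},
$$
and $\tilde KK=(K\tilde K)^\dagger$. The off-diagonal entries of $K\tilde K$ give the relations for $[\alpha,\beta]$ and $[\gamma,\delta]$. Their adjoints give those for $[\gamma,\alpha]$ and $[\beta,\delta]$.

The diagonal entries of $K\tilde K$ are
$$
d_1=\alpha\delta-\beta\gamma+\mu\beta\delta,\qquad
d_2=\delta\alpha-\gamma\beta+\mu\gamma\delta-\nu\delta(\beta+\gamma)+k\delta^2 .
$$
The equation $d_1=d_1^*$ is the relation for $[\alpha,\delta]$. Given $[\gamma,\delta]=-\mu\delta^2$, the equation $d_2=d_1^*$ is the relation for $[\beta,\gamma]$. Its adjoint $d_2^*=d_1$ adds nothing, because $\delta$ commutes with $\beta+\gamma$. Finally $L=d_1$. ∎

## 7. Dictionary with [AR]

Up to real factors, (S) comprises the five standard families of [AR, §3], and (J) comprises the two Jordanian families. For the same matrix $X$, the normalizations in [AR] are
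$$
K^\epsilon=|q|\,\tilde K,\qquad {\det}_QK=\frac{q\,\ell}{ff^\dagger},\qquad g_Q=\frac{g}{q\,ff^\dagger},
$$
where $ff^\dagger=1+|q|^{-2}+h^2$. The seven algebras of [AR, §4] are the following cases of Theorem 3.

| [AR, §4] | Case | Parameters |
|---|---|---|
| a) 1 | I | $q$ real, $t=q^{-1}$, $r=0$, $s=\lambda/q$ |
| a) 2 | I | $r=s=0$ |
| a) 3 | I | $q$ real, $t=q$, $r=-q\lambda$, $s=0$ |
| a) 4 | I | $q$ imaginary, $t=q^{-1}$, $r=0$; our $s$ is their $r$ |
| a) 5 | I | $q$ imaginary, $t=q$, $s=0$ |
| b) 1 | III | $p=0$ |
| b) 2 | III | $p=h$, $r=0$ |

In [AR] the second choice of $R'$ in (4) is set aside because it forces the length to vanish. By Theorem 2(a), this is correct precisely when $|q|\ne1$. The exception accounts for case II.
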